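# Degrees and determinants of intertwining operators over a $p$-adic field: the exact rate of growth

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $F$ be a $p$-adic field whose residue field has $q$ elements. Let $G$ be a connected reductive group over $F$, $P=MU$ a maximal proper parabolic subgroup and $\pi$ an irreducible smooth representation of $M(F)$. The standard intertwining operator $J(z)$ attached to $\pi\otimes\delta_P^s$ is a rational function of $z=q^{-s}$. Denote by $\deg_\pi(n)$ the largest degree of its matrix coefficients on the vectors fixed by the $n$-th principal congruence subgroup $K_n$.

These degrees control the local terms on the spectral side of the trace formula. Finis, Lapid and Müller conjectured a bound $\deg_\pi(n)\le Cn$ and proved it for general linear groups [FLM]. Finis and Lapid reduced the conjecture to a bound for the support of supercuspidal matrix coefficients [FL], which was recently obtained by Glazer, Lapid, Mao and Shusterman [GLMS]. These upper bounds leave open how fast $\deg_\pi(n)$ really grows, and which invariant of $\pi$ governs the growth. That is the problem treated here.

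Let us first give the answer for $G=GL(a+b)$, $M=GL(a)\times GL(b)$ and $\pi=\pi_1\otimes\pi_2$. In this case it is natural to twist $\pi_1$ by $|\det|^{s'}$ and to measure degrees in the variable $q^{-s'}$. The local character expansions of $\pi_1$ and $\pi_2$ each have a single maximal nilpotent orbit, given by partitions $\lambda$ and $\mu$. The degree at level $n$ is then
$$(\lambda_1\mu_1+\lambda_2\mu_2+\cdots)\,n+O(1).$$
The slope is $ab$ for generic representations and $\min(a,b)$ for characters. If only $\pi_1$ is a character, it is $\mu_1+\dots+\mu_a$. Letting $a$ vary, we see that the degrees determine the wave front set of $\pi_2$.

In general, let $\mathbf o$ be a geometric nilpotent orbit in $\mathfrak m$. Choose a generic element of $\mathbf o+\mathfrak u$ and complete it to an $\mathfrak{sl}_2$-triple with neutral element $h$. Then $h$ lies in $\mathfrak p$, and
$$\kappa(\mathbf o)=\operatorname{tr}(\operatorname{ad}h\,|\,\mathfrak u)$$
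is a positive integer. Let $\mathcal M(\pi)$ be the set of maximal geometric orbits in the local character expansion of $\pi$. Theorem 4.2 says that, for every $G$ and every $p$,
$$\deg_\pi(n)=\kappa(\mathbf o)\,n+O(1)\qquad\text{if }\mathcal M(\pi)=\{\mathbf o\}.$$
For unitary $\pi$, the same formula holds for the operator norm of the logarithmic derivative of $J$, which is the quantity that enters the trace formula.

Tsai has shown that $\mathcal M(\pi)$ can have several elements when the group is unitary [T]. For unitary groups we still obtain the exact slope for every $\pi$: it is the maximum of $\kappa$ on $\mathcal M(\pi)$. For other groups, when $\mathcal M(\pi)$ has several elements, we prove this only under a condition on the induced orbits. Without that condition we prove that the rate of growth lies between the minimum and the maximum of $\kappa$ on $\mathcal M(\pi)$. The terms $O(1)$ depend on $\pi$, so our results do not contain the uniform bound of [GLMS].

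For the determinant there is an exact formula, with no hypothesis on $\pi$. Theorem 4.1 says that, for large $n$ of fixed parity, the determinant of $J(z)$ on the $K_n$-fixed vectors is a constant times
$$z^{\,nD_1(q^n)+R_0(q^n)}\prod_{\xi}(z-\xi)^{R_\xi(q^n)}.$$
Here $\xi$ runs over a fixed finite set, and $R_0$ and the $R_\xi$ are polynomials. The polynomial $D_1$ is explicit: in the formula for the dimension of the $K_n$-fixed vectors, multiply the contribution of each orbit by the corresponding value of $\kappa$. This can be viewed as a $p$-adic counterpart of Cohn's determinant formula for real groups [Co].

The first section is geometric. We show that $\kappa(\mathbf o)$ is the exponent occurring in Arthur's construction of nilpotent weighted orbital integrals. We then prove that certain weights can only decrease when the generic element of $\mathbf o+\mathfrak u$ degenerates. The proof uses Kronheimer's solutions of Nahm's equations.

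In the second section we decompose the induced representation according to the characters of deep congruence subgroups. An induction on nilpotent orbits turns the inequality of the first section into the upper bound for the degrees.

In the third section we compare the trace of the logarithmic derivative of $J$ with nilpotent weighted orbital integrals. Both fail to be invariant in the same way, so the germ of their difference is a combination of ordinary nilpotent orbital integrals. In the last section, the logarithmic term of this germ gives the determinant and the lower bound.

Several ideas come from elsewhere. The deformation used in 1.3 and 3.2 is Arthur's [A1], as is the parallel between weighted characters and weighted orbital integrals [A2]. Germ expansions in which Arthur's exponents are the coefficients of the logarithms appear, on the geometric side, in [W2] 3.2. For groups of type $GL$, nilpotent weights were described through Richardson parabolic subgroups by Chaudouard [Ch] and Lu [Lu]. The induction in 2.4 is a form of Howe's descent ([Ho], see also [D]).

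## 1. Induced nilpotent orbits

### 1.1 The data

The field $F$ is a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$ and valuation $\operatorname{val}$. We fix an isomorphism $\bar F\simeq\mathbb C$. In 1.2 to 1.5, varieties are identified with their complex points. Let $\bar P=M\bar U$ be the parabolic subgroup opposite to $P$. The letter $Q$ stands for $P$ or $\bar P$, and $\mathfrak u_Q$ for the Lie algebra of its unipotent radical $U_Q$.

Fix a maximal split torus $A_0\subset M$ and a special maximal compact subgroup $K$ attached to a vertex of its apartment. Fix a $K$-stable lattice $L\subset\mathfrak g(F)$ that is the direct sum of its intersections with the weight spaces of $A_0$, for instance the Moy–Prasad lattice of the vertex. For large $n$ put $K_n=\exp(\varpi^nL)$. The other usual definitions of principal congruence subgroups give filtrations that interlace with this one up to a bounded shift of $n$.

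Put $E=\bigwedge^{\dim U}\mathfrak g$, and let $v:E(F)\to\mathbb Z\cup\{\infty\}$ be the valuation defined by the lattice $\bigwedge^{\dim U}L$. Choose $\phi_Q\in\bigwedge^{\dim U}\mathfrak u_Q(F)$ with $v(\phi_Q)=0$. The group $Q$ acts on $\phi_Q$ by a character $\omega_Q$, and $\omega_{\bar P}=\omega_P^{-1}$ on $M$. Sending $Qg$ to the line spanned by $g^{-1}\phi_Q$ is a closed embedding of $Q\backslash G$ in $\mathbb P(E)$. We call this line *the line of $Qg$*.

A triple $(X,H,X^-)$ always means an $\mathfrak{sl}_2$-triple, possibly zero, with $[H,X]=2X$. Its cocharacter is the one with differential $H$.

### 1.2 Definition of the integer $\kappa(\mathbf o)$

Let $\mathbf o$ be a nilpotent $M$-orbit in $\mathfrak m$, with Zariski closure $\bar{\mathbf o}$. Put $\mathbf X_Q=\bar{\mathbf o}+\mathfrak u_Q$. This is an irreducible $Q$-stable cone, and its elements annihilate $\phi_Q$. By [LS] (see also [CM] 7.1):

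(1) there is a nilpotent $G$-orbit $\mathbf o^G$, the same for $P$ and $\bar P$, such that $\mathbf o^G\cap\mathbf X_Q$ is a single $Q$-orbit, dense in $\mathbf X_Q$; for $N$ in this intersection, $Z_G(N)^0\subset Q$.

For $N\in\mathbf o^G$, a *$Q$-polarization* of $N$ is a point $Qg$ such that $\operatorname{Ad}(g)N\in\mathbf X_Q$. By (1), these points form a finite non-empty set. The set does not change when $N$ is rescaled.

**Lemma.** *Let $(N,h,N^-)$ be a triple with $N\in\mathbf o^G$. Then $h$ acts on the line of any $Q$-polarization of $N$ by an integer $\kappa(\mathbf o)>0$ that depends only on $\mathbf o$.*

Proof. The cocharacter of the triple permutes the finitely many polarizations, so it fixes each of them. After conjugation the polarization is the point $Q$, and the eigenvalue is $\operatorname{tr}(\operatorname{ad}h\,|\,\mathfrak u_Q)$. Two choices of $h$ are conjugate under $Z_G(N)^0$. By (1), the eigenvalue therefore depends only on $\mathbf o$ and $Q$.

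Take a Chevalley involution acting by inversion on a maximal torus of $M$. It exchanges $P$ and $\bar P$. It preserves $\mathbf o$, because a nilpotent orbit is determined by the class of its neutral element, and a neutral element is conjugate to its opposite. So the eigenvalue is the same for $P$ and $\bar P$.

Since $N\phi_Q=0$, the eigenvalue is at least $0$. If it were $0$, the whole triple would annihilate $\phi_Q$. The triple would then lie in $\operatorname{Lie}Q$, hence in a Levi subalgebra of $\operatorname{Lie}Q$. The operator $\operatorname{ad}N$ would have a non-zero kernel on the opposite nilradical, contrary to (1). $\square$

### 1.3 Computation of Arthur's exponent

Let $A\in\mathfrak m(F)$ be the differential of a central cocharacter of $M$ whose weights on $\mathfrak u$ are positive. Let $t\ne0$ and $X=Y+Z$, with $Y\in\bar{\mathbf o}$ and $Z\in\mathfrak u$. Since $\operatorname{ad}(tA+Y)$ is invertible on $\mathfrak u$, there is a unique $u(t,X)\in U$ such that
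$$tA+X=\operatorname{Ad}(u(t,X)^{-1})(tA+Y),$$
and $u$ is a morphism $\mathbb G_m\times\mathbf X_P\to U$. Put
$$\sigma_t(X)=\bar P\,u(t,X)\in\bar P\backslash G,\qquad W(t,X)=u(t,X)^{-1}\phi_{\bar P}.$$
Let $r$ be the least integer such that $t^rW(t,X)$ is regular on $\mathbb A^1\times\mathbf X_P$, and let $W_0(X)$ be the value of this function at $t=0$. The function $W_0$ is not identically zero, and it is defined over $F$ if $\mathbf o$ is. Up to normalization, $r$ is the Lie algebra version of the number $\rho(\beta,u)$ of [A1] section 3.

**Proposition.** *(i) For $p\in P$ and $X\in\mathbf X_P$ we have $W_0(\operatorname{Ad}(p)X)=\omega_P(p)\,pW_0(X)$.*

*(ii) For $X\in\mathbf o^G\cap\mathbf X_P$, the vector $W_0(X)$ is non-zero. It spans the line of a $\bar P$-polarization $\sigma_0(X)$ of $X$, and $\sigma_t(X)\to\sigma_0(X)$ as $t\to0$.*

*(iii) We have $r=\kappa(\mathbf o)$, and $W_0$ is homogeneous of this degree.*

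Proof. We have $\operatorname{Ad}(p)(tA+X)=tA+X'$, where $X'=\operatorname{Ad}(p)X+t(\operatorname{Ad}(p)A-A)$ belongs to $\mathbf X_P$. If $m$ is the image of $p$ in $M$, uniqueness gives $u(t,X')^{-1}=p\,u(t,X)^{-1}m^{-1}$. Hence $W(t,X')=\omega_P(p)\,pW(t,X)$. Multiplying by $t^r$ and setting $t=0$ gives (i).

By (i), $W_0$ vanishes nowhere on the dense $P$-orbit. For $X$ in this orbit, $t\mapsto\sigma_t(X)$ therefore extends to $t=0$, and the line of $\sigma_0(X)$ is spanned by $W_0(X)$. The condition $\operatorname{Ad}(g)(tA+X)\in tA+\mathbf X_{\bar P}$ is a closed condition on $(t,\bar Pg)$. It holds at $(t,\sigma_t(X))$ for $t\neq0$, hence for $t=0$. This proves (ii).

Since $u(ct,cX)=u(t,X)$, the function $W_0$ is homogeneous of degree $r$. Take $X$ as in (ii), and let $\lambda$ be the cocharacter of a triple containing $X$. Apply (i) to $p=\lambda(c)$, and apply lemma 1.2 to the two polarizations $P$ and $\sigma_0(X)$. We obtain $c^{2r}=c^{\kappa(\mathbf o)}c^{\kappa(\mathbf o)}$. $\square$

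### 1.4 A theorem of Kronheimer

In this paragraph and the next we may replace $G$ by its derived group. Fix a compact form $\mathfrak k$ of $\mathfrak g$. Let $x\mapsto x^*$ be the antilinear map equal to $-1$ on $\mathfrak k$. Consider the system
$$\dot T_1=-2T_1-[T_2,T_3]\quad\text{and its cyclic permutations},\qquad T_i:\mathbb R\to\mathfrak k.$$
It is invariant under $SO(3)$. With $\alpha=-iT_1$ and $\beta=-\frac12(T_2+iT_3)$, it reads
$$(1)\qquad\dot\beta=[\alpha,\beta]-2\beta,\qquad\dot\alpha=2[\beta,\beta^*]-2\alpha .$$
The stationary solutions are the pairs $(H,X)$ such that $(X,H,X^*)$ is a triple. A *trajectory* is a solution that tends to stationary solutions $(H_-,X_-)$ at $-\infty$ and $(H,X)$ at $+\infty$.

Kronheimer identifies the trajectories ending at $(H,X)$ with the nilpotent elements of the slice $X+\ker\operatorname{ad}X^*$. We use this in the following form ([Kr] theorem 1, together with the construction of the bijection in its proof).

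(2) For every trajectory and every $t$, the element $\beta(t)$ is conjugate to $X_-$.

(3) Let $N\in X+\ker\operatorname{ad}X^*$ be nilpotent. There are a trajectory ending at $(H,X)$ and a path $g:\mathbb R\to G$ such that
$$\dot g=\alpha g,\qquad\beta(t)=e^{-2t}\operatorname{Ad}(g(t))N,\qquad\lim_{t\to+\infty}g(t)\exp(-tH)=1.$$

We also need the Lax form of the equations, cf. [Hi]. For $\zeta\in\mathbb C$ put
$$\mathcal A_t(\zeta)=\beta+\zeta\alpha-\zeta^2\beta^*,\qquad\mathcal B_t(\zeta)=\alpha-2\zeta\beta^*.$$
Expanding in $\zeta$, we deduce from (1) that
$$(4)\qquad\dot{\mathcal A}=[\mathcal B,\mathcal A]-2\mathcal A.$$
For a stationary solution $(H,X)$ we have
$$(5)\qquad\mathcal A(\zeta)=\operatorname{Ad}(\exp(-\zeta X^*))X,\qquad\mathcal B(\zeta)=\operatorname{Ad}(\exp(-\zeta X^*))H.$$
Put $\mathcal A_t(\infty)=-\beta(t)^*$. Then

(6) for every trajectory, $\mathcal A_t(\zeta)$ is conjugate to $X_-$ for all $t\in[-\infty,+\infty)$ and $\zeta\in\mathbb P^1$.

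Proof. The coefficients of $T_1,T_2,T_3$ in $\mathcal A(\zeta)$ form a non-zero isotropic vector of $\mathbb C^3$, and $SO(3)$ is transitive on isotropic lines. So $\mathcal A_t(\zeta)$ is a constant non-zero multiple of the component $\beta(t)$ of a rotated trajectory. By (2) it is conjugate to $\mathcal A_{-\infty}(\zeta)$. The latter is conjugate to $X_-$ by (5) if $\zeta\neq\infty$, and so is $\mathcal A_{-\infty}(\infty)=-X_-^*$. $\square$

### 1.5 A bound for the weights

**Proposition.** *Let $(X,H,X^-)$ be a triple in $\mathfrak g$, and let $x\in G$ satisfy $\operatorname{Ad}(x)X\in\bar{\mathbf o}+\mathfrak u_Q$. Then all the weights of $H$ that occur in $x^{-1}\phi_Q$ belong to $[0,\kappa(\mathbf o)]$.*

Proof. Write $\kappa=\kappa(\mathbf o)$. The weights are non-negative because $X$ annihilates $x^{-1}\phi_Q$. For the upper bound we may assume $x=1$ and choose $\mathfrak k$ so that $X^-=X^*$.

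Let $S=X+\ker\operatorname{ad}X^*$. The map $G\times S\to\mathfrak g$ is a submersion at $(1,X)$, and $X$ is a limit of elements of $\mathbf o^G\cap\mathbf X_Q$. We can write these elements as $\operatorname{Ad}(x_j)N_j$, with $N_j\in S$ and $x_j\to1$. Then $Qx_j$ is a polarization of $N_j$ and $x_j^{-1}\phi_Q\to\phi_Q$. It is therefore enough to prove

(1) if $N\in S\cap\mathbf o^G$ and $\phi$ spans the line of a $Q$-polarization of $N$, then the weights of $H$ in $\phi$ are at most $\kappa$.

Take the trajectory and the path $g(t)$ given by 1.4(3). By 1.4(2) and 1.4(6), $\mathcal A$ defines a continuous map from $[-\infty,+\infty)\times\mathbb P^1$ to the projectivized orbit $\mathbb P(\mathbf o^G)$. The polarizations form a finite unramified $G$-equivariant covering of $\mathbb P(\mathbf o^G)$, and the source is simply connected. So the map lifts. We obtain a continuous family of lines $\ell_t(\zeta)\subset E$, holomorphic in $\zeta$ and annihilated by $\mathcal A_t(\zeta)$. We choose the lift for which $g(0)\phi\in\ell_0(0)$.

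By 1.4(5), $\ell_{-\infty}(\zeta)=\exp(-\zeta X_-^*)\ell_{-\infty}(0)$. By lemma 1.2, $\ell_{-\infty}(0)$ is a highest weight line of weight $\kappa$. Thus $\ell_{-\infty}:\mathbb P^1\to\mathbb P(E)$ has degree $\kappa$, and by homotopy so has every $\ell_t$. The line bundle $\ell_t\otimes\mathcal O(\kappa)$ on $\mathbb P^1$ is therefore trivial, which gives

(2) the polynomials $f$ of degree at most $\kappa$ with $f(\zeta)\in\ell_t(\zeta)$ for all $\zeta$ form a line, on which $f\mapsto f(0)$ is injective.

Define $\gamma_t(\zeta)\in G$ by $\dot\gamma=\mathcal B\gamma$ and $\gamma_0=1$. By 1.4(4), $\mathcal A_t=e^{-2t}\operatorname{Ad}(\gamma_t)\mathcal A_0$. By uniqueness of lifts,
$$(3)\qquad\ell_t(\zeta)=\gamma_t(\zeta)\,\ell_0(\zeta).$$
In particular $g(t)\phi\in\ell_t(0)$. Let $f_t$ be the polynomial in (2) with $f_t(0)=g(t)\phi$. It is smooth in $t$: locally in $t$, it is the unique solution of a finite linear system with smooth coefficients. We have
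$$(4)\qquad\dot f_t=\mathcal B_tf_t.$$
Indeed, by (3) the polynomial $\dot f_t-\mathcal B_tf_t$ takes its values in $\ell_t$. The relation $\mathcal A_tf_t=0$ shows that $\beta^*$ annihilates the coefficient of $\zeta^\kappa$ in $f_t$. So $\dot f_t-\mathcal B_tf_t$ has degree at most $\kappa$. It vanishes at $\zeta=0$ because $\dot g=\alpha g$. By (2) it is zero.

Give $E$ a $\mathfrak k$-invariant Hermitian norm, and give $E[\zeta]$ the norm for which the powers of $\zeta$ are orthonormal. By (4),
$$\frac{d}{dt}\log\|f_t\|=\frac{\operatorname{Re}(\mathcal B_tf_t,f_t)}{\|f_t\|^2}.$$
Let $f$ be a limit point of $f_t/\|f_t\|$ as $t\to+\infty$. Then $\deg f\le\kappa$ and $\mathcal A_{+\infty}f=0$. Decompose $E$ into isotypic components for $(X,H,X^*)$. They are orthogonal. Let $f^k$ be the component of $f$ of highest weight $k$.

By 1.4(5), $f^k(\zeta)=\exp(-\zeta X^*)y^k(\zeta)$, where $y^k$ is a polynomial whose values are highest weight vectors of weight $k$. Again by 1.4(5), $\mathcal B_{+\infty}f^k=kf^k$. The part of $f^k$ of weight $-k$ is $\frac{(-\zeta)^k}{k!}(X^*)^ky^k(\zeta)$. So $f^k\ne0$ forces $k\le\kappa$. It follows that
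$$\limsup_{t\to+\infty}\frac d{dt}\log\|f_t\|\le\kappa.$$
For every $\epsilon>0$ and all $t\ge0$, we conclude from 1.4(3) that
$$\|\exp(tH)\phi\|\le C\|g(t)\phi\|\le C\|f_t\|\le C_\epsilon e^{(\kappa+\epsilon)t}.$$
This proves (1). $\square$

## 2. The upper bound for the degrees

### 2.1 The operators $J(z)$

Let $I_Q$ be the space of the representation obtained from $\pi$ by normalized induction through $Q(F)$. Let $R(y)$ denote right translation by $y$. For $g,y\in G(F)$ put
$$b_Q(g)=-v(g^{-1}\phi_Q),\qquad b_{Q,y}(g)=b_Q(gy)-b_Q(g).$$
We have $b_Q(pgk)=\operatorname{val}\omega_Q(p)+b_Q(g)$ for $p\in Q(F)$ and $k\in K$. So $b_{Q,y}$ is a locally constant function on $Q(F)\backslash G(F)$, and it is zero if $y\in K$. Such functions act on $I_Q$ by multiplication.

Let $z\in\mathbb C^\times$. Multiplication by $z^{b_P}$, resp. $z^{-b_{\bar P}}$, identifies $I_P$, resp. $I_{\bar P}$, with the space induced from $\pi\otimes z^{\operatorname{val}\omega_P}$. This is the usual identification by restriction to $K$. The actions of $G(F)$ become
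$$\rho_{P,z}(y)=z^{b_{P,y}}R(y),\qquad\rho_{\bar P,z}(y)=z^{-b_{\bar P,y}}R(y).$$
They are intertwined by the operator $J(z):I_P\to I_{\bar P}$, defined for small $|z|$ by the absolutely convergent integral
$$(J(z)f)(k)=\int_{\bar U(F)}f(\bar uk)\,z^{b_P(\bar u)}\,d\bar u\qquad(k\in K).$$

We recall the following facts from [W1] IV.1 and IV.3. The function $J(z)$ is rational, with a denominator that does not depend on the vector. The same is true of the operator in the opposite direction. The composite of the two is a non-zero scalar rational function. If $\pi$ is unitary and $|z|=1$, the two operators are adjoint to each other. Hence

(1) there is a finite set $\mathcal E\subset\mathbb C^\times$ outside which $J(z)$ is defined and invertible; at the points of $\mathcal E$, the orders of the poles of $J$ and $J^{-1}$ are bounded independently of the vector.

Since $b_P\ge0$ on $\bar U(F)$, the integral also shows that $J(z)$ is regular at $z=0$.

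The *degree* of a rational function of $z$ is the order of its pole at infinity, the zero function having degree $-\infty$. The degree of an operator is the largest degree of its matrix coefficients. We write $\deg_\pi(n)$ for the degree of $J(z)$ on $I_P^{K_n}$. It differs by a bounded amount from the largest degree of the numerators.

Put $B(z)=J(z)^{-1}\,z\frac{d}{dz}J(z)$. Differentiating the relation $J(z)\rho_{P,z}(y)=\rho_{\bar P,z}(y)J(z)$ gives
$$(2)\qquad\rho_{P,z}(y)B(z)\rho_{P,z}(y)^{-1}=B(z)+b_{P,y}+J(z)^{-1}b_{\bar P,y}J(z).$$

### 2.2 The local character expansion

Fix a non-trivial character $\psi$ of $F$ and a non-degenerate invariant symmetric form $\langle\,,\rangle$ on $\mathfrak g(F)$. On $\mathfrak g(F)$ and $\mathfrak m(F)$ we use the self-dual measures and the transform $\hat\varphi(X)=\int\varphi(Z)\psi(\langle X,Z\rangle)\,dZ$. On $\mathfrak u(F)$ and $\bar{\mathfrak u}(F)$ we use measures dual to each other. Groups receive their measures through the exponential. We rescale the pair of dual measures, and the measure on $K$, so that
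$$dg=dm\,du\,dk=dm\,d\bar u\,dk$$
in the two Iwasawa decompositions $g=muk$ and $g=m\bar uk$.

The letter $o$ denotes a nilpotent $M(F)$-orbit in $\mathfrak m(F)$, and $\kappa(o)$ the value of $\kappa$ on its geometric orbit. There are finitely many such orbits. Each carries an invariant measure $\mu_o$, which is finite on compact subsets of $\mathfrak m(F)$ by [R]. Dilation by $t^2$ preserves $o$ and multiplies volumes by $|t|^{\dim o}$.

By the theorem of Howe and Harish-Chandra [HC], there are constants $c_o$ such that
$$\operatorname{tr}\int_{\mathfrak m(F)}\varphi(Y)\pi(\exp Y)\,dY=\sum_oc_o\,\mu_o(\hat\varphi)$$
for all $\varphi\in C_c^\infty(\mathfrak m(F))$ supported near $0$. Among the geometric orbits that contain some $o$ with $c_o\neq0$, let $\mathcal M(\pi)$ be the set of those that are maximal for the closure order. Let $\kappa^-$ and $\kappa^+$ be the minimum and the maximum of $\kappa$ on $\mathcal M(\pi)$.

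For a locally constant function $a$ on $Q(F)\backslash G(F)$ and $\Phi\in C_c^\infty(\mathfrak g(F))$, put
$$I_{Q,o}(a,\Phi)=\int_K\int_{o+\mathfrak u_Q(F)}a(k)\,\Phi(\operatorname{Ad}(k^{-1})X)\,dX\,dk.$$
For $\varphi\in C_c^\infty(\mathfrak g(F))$ supported near $0$, put $R(\varphi)=\int\varphi(Z)R(\exp Z)\,dZ$. We have

(1) $\operatorname{tr}(aR(\varphi)\,|\,I_Q)=\sum_oc_oI_{Q,o}(a,\hat\varphi)$ for all $a$, and all $\varphi$ supported in a sufficiently small lattice.

Proof. Realize $I_Q$ on $K$ and integrate the kernel of the operator over the diagonal. For large $n$, the exponential maps $\varpi^nL\cap\operatorname{Lie}Q$ onto $K_n\cap Q(F)$, preserves measures and is compatible with the projections to $\mathfrak m$ and $M$. So the trace is
$$\int_Ka(k)\operatorname{tr}\Big(\int\varphi_k(Y)\pi(\exp Y)\,dY\Big)dk,\qquad\varphi_k(Y)=\int_{\mathfrak u_Q(F)}\varphi(\operatorname{Ad}(k^{-1})(Y+Z))\,dZ.$$
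The orthogonal of $\mathfrak u_Q$ is $\operatorname{Lie}Q$, so $\widehat{\varphi_k}=(\hat\varphi)_k$. It remains to apply the expansion of the character of $\pi$. $\square$

### 2.3 The projectors $e_n(\Omega)$

From now on, $\Omega$ and $\Omega'$ denote compact open subsets of $\mathfrak g(F)$. Let $\varphi$ be the function with $\hat\varphi=\mathbf 1_{\varpi^{-n}\Omega}$. For large $n$ we put $e_n(\Omega)=R(\varphi)$, acting on $I_P$ or $I_{\bar P}$.

If $c$ is large enough in terms of $\Omega$, then $\varphi$ is supported in $\varpi^{n-c}L$ and invariant under $\varpi^{n+c}L$. For large $n$, the exponential induces an isomorphism of abelian groups $\varpi^{n-c}L/\varpi^{n+c}L\to K_{n-c}/K_{n+c}$. So $e_n(\Omega)$ is the projector onto the sum of the eigenspaces of $K_{n-c}$ for the characters
$$\exp Z\mapsto\psi(\langle\varpi^{-n}X,Z\rangle),\qquad X\in\Omega.$$
It has finite rank and commutes with $J(z)$. If $L^*$ is the lattice dual to $L$, then $e_n(L^*)$ is the projector onto the $K_n$-fixed vectors.

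The following relations hold for large $n$:

(1) $e_n(\Omega)e_n(\Omega')=e_n(\Omega\cap\Omega')$, and $e_n$ is additive on disjoint unions;

(2) $e_n(\varpi^j\Omega)=e_{n-j}(\Omega)$, and $\rho_{Q,z}(y)e_n(\Omega)\rho_{Q,z}(y)^{-1}=e_n(\operatorname{Ad}(y)\Omega)$;

(3) $e_n(\Omega)$ commutes with any given locally constant function $a$ on $Q(F)\backslash G(F)$.

**Warning.** Here and below, the meaning of "large" depends on the finitely many sets, group elements and functions involved. It never depends on $z$.

Let $\mathcal Z_Q$ be the set of pairs $(X,Q(F)g)$, with $X\in\mathfrak g(F)$ and $g\in G(F)$, such that $\operatorname{Ad}(g)X\in\bar{\mathbf o}+\mathfrak u_Q$ for some $\mathbf o\in\mathcal M(\pi)$. It is closed and stable under rescaling of $X$. We have

(4) if $\Omega\times\operatorname{supp}(a)$ does not meet $\mathcal Z_Q$, then $a\,e_n(\Omega)=0$ on $I_Q$ for large $n$. In particular $e_n(\Omega)=0$ if $\Omega$ contains no nilpotent element.

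Indeed, we may assume that $a$ is a characteristic function. By (3), $a\,e_n(\Omega)$ is then a projector of finite rank. By 2.2(1), its trace is zero.

### 2.4 Descent

**Proposition.** *There is a constant $C$ such that $\deg_\pi(n)\le\kappa^+n+C$ for all large $n$.*

Proof. Let $\deg(n,\Omega)$ be the degree of $J(z)e_n(\Omega)$. By 2.3(1) and 2.3(2), for large $n$,
$$(1)\qquad\deg(n,\Omega\cup\Omega')=\max(\deg(n,\Omega),\deg(n,\Omega')),\qquad\deg(n,\varpi^2\Omega)=\deg(n-2,\Omega).$$

Let $x\in G(F)$. Suppose that, for $Q=P$ and $Q=\bar P$, we have $-b_{Q,x}\le m_Q$ at all points of $\mathcal Z_Q$ lying over $\Omega$. Then for large $n$,
$$(2)\qquad\deg(n,\Omega)\le\deg(n,\operatorname{Ad}(x^{-1})\Omega)+m_P+m_{\bar P}.$$
Indeed, the intertwining relation and 2.3(2) give
$$J(z)e_n(\Omega)=\big(e_n(\Omega)z^{-b_{\bar P,x}}\big)\,R(x)\,J(z)e_n(\operatorname{Ad}(x^{-1})\Omega)\,R(x)^{-1}\,\big(z^{-b_{P,x}}e_n(\Omega)\big).$$
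By 2.3(3) and 2.3(4), the two outer factors are Laurent polynomials of degrees at most $m_{\bar P}$ and $m_P$.

For $x\in K$ we can take $m_P=m_{\bar P}=0$. With (1), this gives
$$(3)\qquad\deg(n,\operatorname{Ad}(K)\Omega)=\deg(n,\Omega).$$

Call $X\in\mathfrak g(F)$ *good* if it has a neighbourhood $\Omega$ such that $\deg(n,\Omega)-\kappa^+n$ is bounded above for large $n$. By (1), this bound holds for every $\Omega$ consisting of good points. So it is enough to show that all points are good, and then to take $\Omega=L^*$.

The set of good points is $G(F)$-invariant by (2), since the functions $b_{Q,x}$ are bounded. It contains the non-nilpotent elements by 2.3(4). Suppose that its complement is not empty. This complement is a finite union of nilpotent orbits. Choose one of maximal dimension; it is open in the complement. In that orbit choose $X$ belonging to a triple whose cocharacter $\lambda$ takes its values in $A_0$. The set $\operatorname{Ad}(K)X$ is open in the orbit. So $X$ has a neighbourhood $\Omega_1$ in which all points outside $\operatorname{Ad}(K)X$ are good.

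Put $x=\lambda(\varpi)^{-1}$. Let $(X,Q(F)g)\in\mathcal Z_Q$ and $\phi=g^{-1}\phi_Q$. Then
$$-b_{Q,x}(g)=v(\lambda(\varpi)\phi)-v(\phi).$$
The lattice defining $v$ is graded by the weights of $\lambda$. Proposition 1.5 therefore gives
$$(4)\qquad0\le-b_{Q,x}(g)\le\kappa^+.$$
The function $b_{Q,x}$ is locally constant, $\mathcal Z_Q$ is closed and $Q(F)\backslash G(F)$ is compact. So (4) holds at all points of $\mathcal Z_Q$ lying over a small enough neighbourhood $\Omega$ of $X$.

The map $\varpi^{-2}\operatorname{Ad}(x^{-1})$ fixes $X$. Shrinking $\Omega$, we may assume that $\Omega'=\varpi^{-2}\operatorname{Ad}(x^{-1})\Omega$ is contained in $\Omega_1$. The compact open set $\Omega'\setminus\operatorname{Ad}(K)\Omega$ then consists of good points. By (1), (2) and (3), there is a constant $C$ such that, for large $n$,
$$\deg(n,\Omega)\le2\kappa^++\deg(n-2,\Omega')\le2\kappa^++\max\big(\deg(n-2,\Omega),\ \kappa^+(n-2)+C\big).$$
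The numbers $\epsilon_n=\deg(n,\Omega)-\kappa^+n$ thus satisfy $\epsilon_n\le\max(\epsilon_{n-2},C)$. They are bounded above, so $X$ is good. This is a contradiction. $\square$

**Variant.** Suppose that $\pi$ is unitary, and fix $z\notin\mathcal E$ with $|z|=1$. Then the operator norm of $B(z)$ on $I_P^{K_n}$ is at most $\kappa^+n+C$.

To see this, replace $\deg(n,\Omega)$ by $\|B(z)e_n(\Omega)\|$ in the proof. The $e_n(\Omega)$ are orthogonal projectors commuting with $B(z)$, so (1) holds. The representation $\rho_{P,z}$ is unitary and $J(z)$ is a multiple of an isometry. So (2) follows from 2.1(2), provided that $m_Q$ now bounds $|b_{Q,x}|$. Inequality (4) provides such a bound, and the rest is unchanged.

## 3. The germ of the weighted character

### 3.1 Nilpotent weighted orbital integrals

Fix $o$. Let $\mathbf o$ be its geometric orbit and $W_0$ the function of 1.3. Put $w(X)=-v(W_0(X))$, and for $\Phi\in C_c^\infty(\mathfrak g(F))$ put
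$$T_o(\Phi)=\int_K\int_{o+\mathfrak u(F)}\Phi(\operatorname{Ad}(k^{-1})X)\,w(X)\,dX\,dk.$$
We have

(1) this integral is absolutely convergent.

Proof. By [R], $\mu_o$ is obtained by averaging under $K\cap M(F)$ a measure that has locally bounded density on a linear subspace $\mathfrak v(F)$, where $\mathfrak v\subset\bar{\mathbf o}$ meets $\mathbf o$. By proposition 1.3(i), $w$ is invariant under $K\cap M(F)$, and $W_0$ restricts to a non-zero polynomial map on $\mathfrak v+\mathfrak u$. The valuation of a non-zero polynomial is locally integrable. $\square$

Put $d(o)=\frac12\dim o+\dim U$, and $\Phi_n=\mathbf 1_{\varpi^{-n}\Omega}$. Dilation by $\varpi^{-2}$ multiplies volumes in $o+\mathfrak u(F)$ by $q^{2d(o)}$. By proposition 1.3(iii), it adds $2\kappa(o)$ to $w$. Hence there are numbers $m_o\ge0$ and $m'_o$, depending only on $\Omega$ and on the parity of $n$, such that
$$(2)\qquad I_{P,o}(1,\Phi_n)=m_o\,q^{nd(o)},\qquad T_o(\Phi_n)=(\kappa(o)m_o\,n+m'_o)\,q^{nd(o)}.$$

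### 3.2 Behaviour under conjugation

**Lemma.** *For $y\in G(F)$ we have*
$$T_o(\Phi\circ\operatorname{Ad}(y))=T_o(\Phi)+I_{P,o}(b_{P,y},\Phi)+I_{\bar P,o}(b_{\bar P,y},\Phi).$$

Proof. Almost every $X\in o+\mathfrak u(F)$ lies in $\mathbf o^G$. For such $X$ put
$$w(X,g)=b_P(g)-v(g^{-1}W_0(X)).$$
We have $w(X,k)=w(X)$ for $k\in K$. By proposition 1.3(i), $w(\operatorname{Ad}(p)X,pg)=w(X,g)$ for $p\in P(F)$. So the function
$$g\mapsto\int_{o+\mathfrak u(F)}\Phi(\operatorname{Ad}(yg^{-1})X)\,w(X,g)\,dX$$
transforms on the left by $\delta_P$. Its integral over $K$ is therefore unchanged by right translation by $y$, that is,
$$T_o(\Phi\circ\operatorname{Ad}(y))=\int_K\int_{o+\mathfrak u(F)}\Phi(\operatorname{Ad}(k^{-1})X)\,w(X,ky)\,dX\,dk.$$
By proposition 1.3(ii),
$$w(X,ky)=w(X)+b_{P,y}(k)+b_{\bar P,y}(\sigma_0(X)k).$$
It remains to prove that, for every locally constant function $a$ on $\bar P(F)\backslash G(F)$,
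$$(1)\qquad\int_K\int_{o+\mathfrak u(F)}a(\sigma_0(X)k)\,\Phi(\operatorname{Ad}(k^{-1})X)\,dX\,dk=I_{\bar P,o}(a,\Phi).$$

For $t\in F^\times$ consider
$$|\det(\operatorname{ad}tA\,|\,\mathfrak u)|\int_{M(F)\backslash G(F)}a(g)\int_o\Phi(\operatorname{Ad}(g^{-1})(tA+Y))\,d\mu_o(Y)\,dg.$$
For both choices of $Q$, the map $u\mapsto\operatorname{Ad}(u^{-1})(tA+Y)$ is a bijection from $U_Q(F)$ onto $tA+Y+\mathfrak u_Q(F)$. Its Jacobian is the factor in front of the integral. Computing with the two Iwasawa decompositions gives
$$\int_K\int_{o+\mathfrak u(F)}a(\sigma_t(X)k)\,\Phi(\operatorname{Ad}(k^{-1})(tA+X))\,dX\,dk=\int_K\int_{o+\bar{\mathfrak u}(F)}a(k)\,\Phi(\operatorname{Ad}(k^{-1})(tA+X))\,dX\,dk.$$
For $|t|\le1$ the integrands are bounded and supported in fixed sets of finite measure. Letting $t\to0$ and using proposition 1.3(ii), we obtain (1). $\square$

### 3.3 The expansion

Let $O$ run over the nilpotent $G(F)$-orbits in $\mathfrak g(F)$. Their invariant measures $\mu_O$ form a basis of the space of invariant distributions supported on the nilpotent cone ([R], [HC] section 3).

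**Proposition.** *There are rational functions $a_O(z)$ such that, for every $\Omega$ and all large $n$,*
$$\operatorname{tr}(B(z)e_n(\Omega))=\sum_oc_o\,T_o(\mathbf 1_{\varpi^{-n}\Omega})+\sum_Oa_O(z)\,\mu_O(\varpi^{-n}\Omega).$$

Proof. Put
$$\nu_n(\Omega)=\operatorname{tr}(B(z)e_n(\Omega))-\sum_oc_o\,T_o(\mathbf 1_{\varpi^{-n}\Omega}).$$
Let $\mathcal G$ be the space of germs at infinity of sequences of rational functions of $z$, indexed by the even integers. Let $\nu(\Omega)\in\mathcal G$ be the germ of $(\nu_n(\Omega))$. It is additive in $\Omega$, so it defines a linear map $\nu:C_c^\infty(\mathfrak g(F))\to\mathcal G$. By 2.3(4), this map is supported on the nilpotent cone.

We check that it is invariant. By 2.3(2), 2.1(2) and 2.2(1), for large $n$,
$$\operatorname{tr}(B(z)e_n(\operatorname{Ad}(y^{-1})\Omega))-\operatorname{tr}(B(z)e_n(\Omega))=\sum_{Q}\operatorname{tr}(b_{Q,y}\,e_n(\Omega)\,|\,I_Q)=\sum_Q\sum_oc_oI_{Q,o}(b_{Q,y},\mathbf 1_{\varpi^{-n}\Omega}).$$
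By lemma 3.2, the sum of the $c_oT_o$ changes by the same amount. So $\nu(\operatorname{Ad}(y^{-1})\Omega)=\nu(\Omega)$.

It follows that there are unique germs $\alpha_O\in\mathcal G$ with $\nu(\Omega)=\sum_O\mu_O(\Omega)\alpha_O$ for all $\Omega$. We have $\nu_{n+2}(\Omega)=\nu_n(\varpi^{-2}\Omega)$ and $\mu_O(\varpi^{-2}\Omega)=q^{\dim O}\mu_O(\Omega)$. By uniqueness, $\alpha_O(n+2)=q^{\dim O}\alpha_O(n)$ for large even $n$. Hence $\alpha_O(n)=a_O(z)q^{n\dim O/2}$ for a rational function $a_O$.

This is the assertion for even $n$. For odd $n$, apply it to $n-1$ and $\varpi^{-1}\Omega$. $\square$

## 4. The main theorems

### 4.1 The determinant

Fix $\Omega$ and a parity for $n$. With the numbers $m_o$ of 3.1(2), define the polynomials
$$D(T)=\sum_oc_om_oT^{d(o)},\qquad D_1(T)=\sum_o\kappa(o)\,c_om_oT^{d(o)}.$$
By 2.2(1), the space $e_n(\Omega)I_P$ has dimension $D(q^n)$ for large $n$. Assume that some $c_om_o$ is non-zero. This is so for $\Omega=L^*$, since then all $m_o$ are positive. Call $o$ *leading* if it has maximal dimension among the orbits with $c_om_o\ne0$. We have

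(1) $c_o>0$ for every leading orbit $o$.

Proof. Suppose that $o$ lies in the closure of another orbit $o'$. Since $\Omega$ is open, $m_{o'}>0$, and therefore $c_{o'}=0$. So a point of $o$ has a compact open neighbourhood $\Omega_M$ in $\mathfrak m(F)$ that meets no other orbit with non-zero coefficient. Apply the construction of 2.3 to $M$, $\pi$ and $\Omega_M$. For large even $n$ it gives a projector whose trace is $c_o\mu_o(\varpi^{-n}\Omega_M)$. So the non-zero number $c_o$ is positive (compare [MW]). $\square$

Consequently $D$ and $D_1$ have the same degree. The ratio $\kappa_\Omega$ of their leading coefficients, that of $D_1$ divided by that of $D$, is a weighted average of the $\kappa(o)$ over the leading orbits.

Let $\Delta_n(z)$ be the determinant of $J(z):e_n(\Omega)I_P\to e_n(\Omega)I_{\bar P}$, in bases independent of $z$. For $\Omega=L^*$, it is the determinant on the $K_n$-fixed vectors.

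**Theorem.** *There are polynomials $R_0$ and $R_\xi$, for $\xi\in\mathcal E$, of degree at most $\deg D$, such that for all large $n$ of the given parity,*
$$\Delta_n(z)=C_n\;z^{\,nD_1(q^n)+R_0(q^n)}\prod_{\xi\in\mathcal E}(z-\xi)^{R_\xi(q^n)}$$
*with $C_n\in\mathbb C^\times$. In particular,*
$$\deg\Delta_n=(\kappa_\Omega\,n+O(1))\,D(q^n).$$

Proof. By 2.1(1) we can write $\Delta_n(z)=C_nz^{k_0(n)}\prod_\xi(z-\xi)^{k_\xi(n)}$, with integers $k_\xi(n)=O(D(q^n))$. Taking the logarithmic derivative gives
$$(2)\qquad\operatorname{tr}(B(z)e_n(\Omega))=k_0(n)+\sum_\xi k_\xi(n)\frac z{z-\xi}.$$
By proposition 3.3, 3.1(2) and the homogeneity of the $\mu_O$, the left side is the sum of $nD_1(q^n)$ and of a polynomial in $q^n$ whose coefficients are rational functions of $z$. Divide by $z$ and take residues at $0$ and at each $\xi$. We obtain polynomials $R_0$ and $R_\xi$ such that
$$k_0(n)=nD_1(q^n)+R_0(q^n),\qquad k_\xi(n)=R_\xi(q^n).$$

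The bound for $k_\xi(n)$ gives $\deg R_\xi\le\deg D$. Since $J$ is regular at $0$, we have $k_0(n)\ge0$. For some $c$, the space $e_n(\Omega)I_P$ is contained in $I_P^{K_{n+c}}$, so
$$(3)\qquad k_0(n)+\sum_\xi k_\xi(n)=\deg\Delta_n\le\deg_\pi(n+c)\,D(q^n).$$
By proposition 2.4, $k_0(n)=O(nD(q^n))$. Hence $\deg R_0\le\deg D$. The last assertion follows, because $D_1(q^n)/D(q^n)=\kappa_\Omega+O(q^{-n})$. $\square$

### 4.2 The degree

Call an orbit $\mathbf o\in\mathcal M(\pi)$ *isolated* if $\mathbf o^G$ does not lie in the closure of $(\mathbf o')^G$ for any other $\mathbf o'\in\mathcal M(\pi)$.

**Theorem.** *Let $\pi$ be any irreducible smooth representation of $M(F)$.*

*(i) There is a constant $C$ such that, for all large $n$,*
$$\kappa^-n-C\le\deg_\pi(n)\le\kappa^+n+C.$$
*In particular, if $\mathcal M(\pi)=\{\mathbf o\}$, then $\deg_\pi(n)=\kappa(\mathbf o)\,n+O(1)$.*

*(ii) If $\kappa^+=\kappa(\mathbf o)$ for an isolated orbit $\mathbf o$, then $\deg_\pi(n)=\kappa^+n+O(1)$.*

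*(iii) Suppose that $\pi$ is unitary, and fix $z\notin\mathcal E$ with $|z|=1$. Then (i) and (ii) remain true if $\deg_\pi(n)$ is replaced by the operator norm of $J(z)^{-1}J'(z)$ on $I_P^{K_n}$.*

Proof. The upper bounds are proposition 2.4 and its variant.

For $\Omega$ as in 4.1, theorem 4.1 and 4.1(3) give $\deg_\pi(n+c)\ge\kappa_\Omega n-C$ for large even $n$. Since $\deg_\pi$ is non-decreasing, we get
$$(1)\qquad\deg_\pi(n)\ge\kappa_\Omega\,n-C'\quad\text{for all large }n.$$
The norm in (iii) satisfies the same inequality. Indeed, the norm of $B(z)$ on $e_n(\Omega)I_P$ is at least $|\operatorname{tr}(B(z)e_n(\Omega))|/D(q^n)$, and this is $\kappa_\Omega n+O(1)$ by 4.1(2) and theorem 4.1.

Take $\Omega=L^*$. The leading orbits are those of maximal dimension with $c_o\ne0$. Their geometric orbits belong to $\mathcal M(\pi)$, so $\kappa_\Omega\ge\kappa^-$. This proves (i).

Now let $\mathbf o$ be isolated. Choose $o\subset\mathbf o$ with $c_o\ne0$, and a point $N$ of $(o+\mathfrak u(F))\cap\mathbf o^G$. Take a neighbourhood $\Omega$ of $N$ that does not meet the closure of $(\mathbf o')^G$ for any other $\mathbf o'\in\mathcal M(\pi)$. For even $n$ we have $m_o>0$. We have $m_{o'}=0$ whenever $o'$ lies in the closure of one of these other orbits $\mathbf o'$. So all orbits $o'$ with $c_{o'}m_{o'}\ne0$ lie in $\bar{\mathbf o}$, and the leading ones lie in $\mathbf o$. Thus $\kappa_\Omega=\kappa(\mathbf o)$, and (1) gives (ii). The same two choices of $\Omega$ give (iii). $\square$

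### 4.3 Linear and unitary groups

Let $G=GL(a+b)$, and let $P$ be the stabilizer of a subspace $V$ of dimension $a$. By [MW] II.2, $\mathcal M(\pi)$ consists of one orbit $\mathbf o$, given by partitions $\lambda$ of $a$ and $\mu$ of $b$. The orbit $\mathbf o^G$ has Jordan blocks of sizes $\lambda_i+\mu_i$ ([CM] 7.2).

We obtain a polarization by taking for $V$ the span of the $\lambda_i$ vectors of highest weight in each block. The sum of their weights in the $i$-th block is $\lambda_i\mu_i$. Since $\omega_P(g_1,g_2)=\det(g_1)^b\det(g_2)^{-a}$ and $h$ has trace zero,
$$\kappa(\mathbf o)=(a+b)\sum_i\lambda_i\mu_i.$$
The variable $q^{-s'}$ of the introduction is $z^{a+b}$. Theorem 4.2(i) thus gives the formula stated there.

Let $G$ be a unitary group for a quadratic extension $F'/F$. Then $M(F)$ is the product of $GL(a,F')$ and a smaller unitary group. The elements of $\mathcal M(\pi)$ are given by pairs of partitions $(\lambda,\mu)$, where $\lambda$ is fixed and the partitions $\mu$ are pairwise incomparable. The induced orbits have partitions $(2\lambda_i+\mu_i)_i$, and these are again pairwise incomparable. So every element of $\mathcal M(\pi)$ is isolated, and theorem 4.2(ii) gives the following.

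**Corollary.** *If $G$ is a general linear or unitary group, then $\deg_\pi(n)=\kappa^+n+O(1)$ for every irreducible smooth representation $\pi$ of $M(F)$.*
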